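\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rough Kraichnan noise for gSQG: a proof by contraction]{Regularization by rough Kraichnan noise for the generalised SQG equations: a proof by contraction}
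\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bagnara, Galeati and Maurelli on the forced generalised Surface Quasi-Geostrophic equations in $\R^2$ with rough Kraichnan transport noise. We obtain strong existence, pathwise uniqueness, uniqueness in law and continuous dependence for $L^1\cap L^p$ data, in their whole range of parameters, including the critical exponent. The solution is the fixed point of a contraction on a convex set of adapted processes, so neither tightness nor the Yamada--Watanabe theorem is needed. The coercive effect of the noise, previously derived from Mellin transforms, follows from an inversion in the unit circle. A single energy inequality yields all the assertions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and main result}

In the generalised Surface Quasi-Geostrophic (gSQG) equations, a scalar $\theta$ on $\R^2$ is transported by the velocity
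\[
 K\theta:=-\nabla^\perp\Lambda^{\beta-2}\theta,\qquad \Lambda=(-\Delta)^{1/2}.
\]
The endpoints $\beta=0$ and $\beta=1$ are the Euler and SQG equations. Between them, weak solutions exist globally \cite{CCCGW}, but in the presence of a forcing they need not be unique \cite{CFMS}. We study the stochastic equation
\begin{equation}\label{eq:gSQG}
 \dd\theta+K\theta\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=f\dd t,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
where $\theta_0$ and $f$ are deterministic and $W$ is the incompressible Kraichnan noise \cite{Kraichnan} of spatial regularity $\alpha$, recalled in Section \ref{sec:noise}. Our purpose is to give a simple proof of the following result of Bagnara, Galeati and Maurelli \cite[Theorem 1.1]{BGM}.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:parameters}
 0<\frac\beta2<\alpha<\frac12,\qquad \frac\beta2+\alpha\le 1-\frac1p,\qquad 2\le p<\infty.
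\end{equation}
For all $\theta_0\in L^1\cap L^p$ and $f\in L^1_\loc([0,\infty);L^1\cap L^p)$, equation \eqref{eq:gSQG} has a global solution, probabilistically strong and analytically weak, such that
\begin{equation}\label{eq:class}
 \theta\in L^\infty\big(\Omega;L^\infty([0,T];L^1\cap L^p)\big)\qquad\text{for all }T<\infty.
\end{equation}
Solutions satisfying \eqref{eq:class} are unique, both pathwise and in law.

Suppose further that $\theta_0^\ell\to\theta_0$ in $L^1\cap L^p$, and that $f^\ell$ is bounded in $L^1_\loc([0,\infty);L^1\cap L^p)$ and converges to $f$ in $L^1_\loc([0,\infty);\dot H^{\beta/2-1})$. Then the corresponding solutions satisfy
\begin{equation}\label{eq:convergence}
 \lim_{\ell\to\infty}\E\Big[\sup_{t\in[0,T]}\|\theta^\ell_t-\theta_t\|_{\dot H^{-\delta}}^m\Big]=0
 \qquad\text{for all }T<\infty,\ m\in\N,\ \delta\in(0,1/2).
\end{equation}
\end{theorem}

\begin{remark}
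Two comments on the scope of the proof.
\begin{itemize}
 \item The critical case $\beta/2+\alpha=1-1/p$ is included and needs no separate argument. Uniqueness holds in the whole class \eqref{eq:class}.
 \item We use no result from the literature on Kraichnan noise. Apart from basic It\^o calculus and functional analysis, we need only the three classical facts in Appendix \ref{app}: Sobolev's inequality, the fractional Leibniz rule, and the existence of flows for SDEs with smooth coefficients.
\end{itemize}
\end{remark}

\subsection{Main ideas of the proof}

As in \cite{BGM}, we measure the difference $\xi$ of two solutions in $\dot H^{-s}$, where $s=1-\beta/2$. On average the noise dissipates the stronger norm $\|\xi\|^2_{\dot H^{-\gamma}}$, where $\gamma=\alpha-\beta/2$. This absorbs the nonlinearity if one of the solutions is the sum of a small term in the critical Lebesgue space and a more integrable term.

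In \cite{BGM} this estimate comes at the end of a long construction. One solves a regularized nonlinear SPDE, proves H\"older bounds in time and tightness in weighted spaces, and passes to the limit on a new probability space, carrying the decomposition along. The limit is then coupled with the given solutions, and the Yamada--Watanabe theorem is applied. The dissipation itself is imported from \cite{GGM}. We replace these steps by three observations.

\emph{The dissipation comes from a change of variables.} It amounts to the negativity of one integral over $\R^2$. The inversion $y\mapsto y/|y|^2$ folds this integral onto the unit disc, where the integrand becomes negative (Lemma \ref{lem:flux}). Since $\alpha<1/2$, the integral converges absolutely. The energy balance therefore follows from the scalar It\^o formula and dominated convergence (Proposition \ref{prop:balance}).

\emph{The decomposition is a bound on one norm.} It expresses smallness in a sum of two Lebesgue spaces, whose norm is invariant under volume preserving maps. This gives a deterministic convex set $\cC$ which the solution cannot leave, whichever divergence-free drift transports it (Lemmas \ref{lem:set} and \ref{lem:linear}). We never have to decompose a stochastic process.

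\emph{The uniqueness estimate is a contraction estimate.} Send a $\cC$-valued process $\eta$ to the solution of the linear equation with drift $K\eta$. This map has Lipschitz constant at most $1/3$ in a suitable norm, so Banach's theorem gives a solution on any prescribed probability space. The same estimate compares this solution with any other. Since it holds at stopping times, it also gives the supremum in \eqref{eq:convergence}.

\subsection{Review of existing literature}

We discuss the closest works and indicate what we take from them.

\emph{Well-posedness by Kraichnan noise.} The use of negative Sobolev norms for this purpose is due to Coghi and Maurelli \cite{CM}, who treated the Euler equations. The gSQG equations were studied in \cite{BGM} and by Jiao and Luo \cite{JL}. From \cite{BGM} we take the energy space, the cancellation \eqref{eq:cancellation}, the product estimate in Lemma \ref{lem:trilinear}, and the idea of reaching the critical exponent by splitting one solution and making a weak--strong comparison. Lemma \ref{lem:linear} is the usual weak compactness argument for linear equations, as in \cite[Section 5.1]{BGM}.

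Bagnara and Galeati \cite{BG} later allowed $\alpha\ge1/2$ and removed the $L^1$ assumption. They also observed that a stability estimate gives strong solutions directly, in their case as limits of the viscous nonlinear equations. Their gSQG theorem does not contain Theorem \ref{thm:main}: it requires $\alpha+\beta\le1$ and $\theta_0\in\dot H^{-1}$, and at the critical exponent it gives uniqueness only among solutions that admit a decomposition. Galeati, Luongo and Pappalettera \cite{GLP} treat the Euler equations and velocity laws of order zero, and Luo and Tang \cite{LT} work on the torus. Both papers first construct probabilistically weak solutions. We are not aware of an earlier construction of solutions to \eqref{eq:gSQG} by contraction.

\emph{Anomalous regularization.} The flux function $F$ below and the bound \eqref{eq:coercive} are due to Galeati, Grotto and Maurelli \cite{GGM}. Their proof covers a wider range of exponents and uses Mellin transforms and special functions. For $s=1$ see \cite{CM}, and for other approaches to the regularization see \cite{DGP,Rowan}. The equation for the energy spectrum that we use is well known, see for instance \cite{GGM,LT}. Folding a homogeneous integral by inversion is also classical: it is the Zakharov transformation of wave turbulence \cite[Chapter 3]{ZLF}, and it appears in the theory of fractional Hardy inequalities \cite{FS}. We have not seen it used to prove \eqref{eq:coercive}.

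\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the estimates for the noise and the nonlinearity, and the energy balance. Section \ref{sec:existence} constructs the solution. Section \ref{sec:uniqueness} proves stability and completes the proof of Theorem \ref{thm:main}. Appendix \ref{app} states the classical results that we quote.

\subsection{Notation}

We assume \eqref{eq:parameters} throughout and set
\begin{equation}\label{eq:exponents}
 s=1-\frac\beta2,\qquad \gamma=\alpha-\frac\beta2,\qquad \frac1q=1-\alpha-\frac\beta2=1-\beta-\gamma.
\end{equation}
Thus $0<2\gamma<1-\beta<s<1$, $s>1/2$ and $1<q\le p$. The conjugate exponent of $q$ is $q'$.

We write $x^\perp=(-x_2,x_1)$, $\langle n\rangle=(1+|n|^2)^{1/2}$ and $\|h\|_{L^1\cap L^p}=\|h\|_{L^1}+\|h\|_{L^p}$. The Fourier transform is $\hat h(n)=(2\pi)^{-1}\int h(x)e^{-in\cdot x}\dd x$, and $\|h\|_{\dot H^a}=\||n|^a\hat h\|_{L^2}$. Treating $|n|\le1$ and $|n|>1$ separately, one finds
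\begin{equation}\label{eq:embedding}
 \|h\|_{\dot H^{-a}}\lesssim_a\|h\|_{L^1}+\|h\|_{L^2}\qquad\text{for }0\le a<1.
\end{equation}
In particular $K$ is bounded from $L^1\cap L^2$ to $L^2$.

A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $(W^j)_{j\in\N}$. Until the last proof, time ranges over a fixed interval $[0,T]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure of the noise}\label{sec:noise}

The noise is $W_t(x)=\sum_j\sigma_j(x)W^j_t$, where $\sigma_j$ are fixed smooth divergence-free vector fields with
\begin{equation}\label{eq:Q}
 \sum_j\sigma_j(x)\otimes\sigma_j(y)=Q(x-y),\qquad
 Q(z)=\frac1{2\pi}\int_{\R^2}\langle k\rangle^{-2-2\alpha}\Big(I-\frac{k\otimes k}{|k|^2}\Big)e^{ik\cdot z}\dd k.
\end{equation}
The function $Q$ is bounded and continuous, and $Q(0)=2c_0I$ for some $c_0>0$. The noise moves energy between the frequencies $n$ and $k$ at the symmetric rate
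\[
 J(n,k):=\frac1{2\pi}\,\frac{(n\cdot k^\perp)^2}{|n-k|^2}\,\langle n-k\rangle^{-2-2\alpha},
 \qquad \int J(n,k)\dd k=n\cdot Q(0)n=2c_0|n|^2.
\]
With $w(n):=|n|^{-2s}=|n|^{\beta-2}$, the \emph{flux function} is
\[
 F(n):=\int J(n,k)\big(w(k)-w(n)\big)\dd k.
\]

\begin{lemma}\label{lem:flux}
There are $\kappa,C_0>0$ such that, for all $n\ne0$,
\begin{gather}
 \int J(n,k)\,|w(k)-w(n)|\dd k\lesssim|n|^{-2\gamma},\label{eq:absolute}\\
 F(n)\le-\kappa|n|^{-2\gamma}+C_0|n|^{-2s}.\label{eq:coercive}
\end{gather}
\end{lemma}

\begin{proof}
By rotation invariance we may take $n=|n|e$ with $e=(1,0)$. Substituting $k=|n|y$ gives
\[
 |n|^{2\gamma}F(n)=\int\Phi_{1/|n|}(y)\big(|y|^{\beta-2}-1\big)\dd y,\qquad
 \Phi_\eps(y):=\frac{y_2^2}{2\pi|y-e|^2\,(\eps^2+|y-e|^2)^{1+\alpha}},
\]
and $0\le\Phi_\eps\uparrow\Phi_0$ as $\eps\downarrow0$. The function $\Phi_0(y)(|y|^{\beta-2}-1)$ is $O(|y|^\beta)$ near $0$, $O(|y-e|^{-1-2\alpha})$ near $e$, and $O(|y|^{-2-2\alpha})$ at infinity. It is integrable because $0<\alpha<1/2$. This proves \eqref{eq:absolute}, and by dominated convergence
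\[
 \lim_{|n|\to\infty}|n|^{2\gamma}F(n)=I_0:=\int\Phi_0(y)\big(|y|^{\beta-2}-1\big)\dd y.
\]
The inversion $y^*=y/|y|^2$ satisfies $|y^*-e|=|y-e|/|y|$. Hence
\[
 \Phi_0(y^*)=|y|^{2\alpha}\Phi_0(y),\qquad
 |y^*|^{\beta-2}-1=-|y|^{2-\beta}\big(|y|^{\beta-2}-1\big),\qquad
 \dd y^*=|y|^{-4}\dd y.
\]
Applying it to the part of $I_0$ outside the unit disc, we get
\[
 I_0=\int_{|y|<1}\Phi_0(y)\big(|y|^{\beta-2}-1\big)\big(1-|y|^{2\gamma-2}\big)\dd y<0.
\]
Take $\kappa=-I_0/2$. Then $F(n)\le-\kappa|n|^{-2\gamma}$ outside some ball. Inside that ball $|n|^{-2\gamma}\lesssim|n|^{-2s}$, so \eqref{eq:coercive} follows from \eqref{eq:absolute}.
\end{proof}

\subsection{Properties of the nonlinearity and notion of solutions}

The nonlinearity enters through the trilinear form
\[
 B(h,\eta,\xi):=\int_{\R^2}\eta\;Kh\cdot\nabla\Lambda^{\beta-2}\xi\dd x.
\]
Since $K\xi$ and $\nabla\Lambda^{\beta-2}\xi$ are pointwise orthogonal,
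\begin{equation}\label{eq:cancellation}
 B(\xi,\eta,\xi)=0.
\end{equation}
By (A1) in Appendix \ref{app},
\begin{equation}\label{eq:sobolev}
 \|Kh\|_{L^{2/(1-2\alpha)}}\lesssim\|h\|_{L^q},\qquad
 \|\nabla\Lambda^{\beta-2}\xi\|_{L^{1/\alpha}}\lesssim\|\xi\|_{\dot H^{-2\gamma}}.
\end{equation}
By H\"older's inequality, $B$ is therefore continuous on $L^q\times L^2\times\dot H^{-2\gamma}$.

\begin{lemma}\label{lem:trilinear}
Let $\alpha$ be any number in $(\beta/2,1/2)$, and define $\gamma,q$ by \eqref{eq:exponents}. For $h\in L^q$ and $\eta,\xi\in L^1\cap L^2$,
\[
 |B(h,\eta,\xi)|+|B(\eta,h,\xi)|\lesssim\|h\|_{L^q}\|\eta\|_{\dot H^{-\gamma}}\|\xi\|_{\dot H^{-\gamma}}.
\]
\end{lemma}

\begin{proof}
Put $v=\nabla\Lambda^{\beta-2}\xi$, so that $\|v\|_{\dot H^{1/q}}=\|\xi\|_{\dot H^{-\gamma}}$. Since $1/q=\gamma+1-2\alpha$, and $\Lambda^\gamma K$ has order $-1/q$, (A1) gives
\[
 \|v\|_{L^{2q'}}+\|\Lambda^\gamma v\|_{L^{1/\alpha}}\lesssim\|\xi\|_{\dot H^{-\gamma}},\qquad
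 \|K\eta\|_{L^{2q'}}\lesssim\|\eta\|_{\dot H^{-\gamma}},\qquad
 \|\Lambda^\gamma Kh\|_{L^{2q}}\lesssim\|h\|_{L^q}.
\]
The bound on $B(\eta,h,\xi)$ follows from H\"older's inequality. For $B(h,\eta,\xi)$, the continuity of $B$ lets us assume that $\hat h,\hat\xi\in C_c^\infty(\R^2\setminus\{0\})$. Then (A2) and \eqref{eq:sobolev} give
\[
 \|Kh\cdot v\|_{\dot H^\gamma}
 \lesssim\|\Lambda^\gamma Kh\|_{L^{2q}}\|v\|_{L^{2q'}}+\|Kh\|_{L^{2/(1-2\alpha)}}\|\Lambda^\gamma v\|_{L^{1/\alpha}}
 \lesssim\|h\|_{L^q}\|\xi\|_{\dot H^{-\gamma}},
\]
and we pair with $\eta$.
\end{proof}

Let $\cA$ be the space of progressively measurable processes in $L^\infty(\Omega\times[0,T];L^1\cap L^p)$. By \emph{data} we mean a deterministic pair $\theta_0\in L^1\cap L^p$, $f\in L^1([0,T];L^1\cap L^p)$. Equations are understood in It\^o form.

\begin{definition}\label{def:solution}
Given $\eta\in\cA$ and data $(\theta_0,f)$, a process $\zeta\in\cA$ \emph{solves the linear problem $(\eta,\theta_0,f)$} if its paths are a.s.\ continuous in the sense of distributions and, for every $\varphi\in C_c^\infty$, a.s.\ for all $t$,
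\begin{equation}\label{eq:weak}
\begin{split}
 \langle\zeta_t,\varphi\rangle=\langle\theta_0,\varphi\rangle
 &+\int_0^t\big[\langle\zeta_rK\eta_r,\nabla\varphi\rangle+c_0\langle\zeta_r,\Delta\varphi\rangle+\langle f_r,\varphi\rangle\big]\dd r\\
 &+\sum_j\int_0^t\langle\sigma_j\zeta_r,\nabla\varphi\rangle\dd W^j_r.
\end{split}
\end{equation}
A \emph{solution of \eqref{eq:gSQG}} is a process $\theta\in\cA$ which solves the linear problem $(\theta,\theta_0,f)$. It is \emph{strong} if it is adapted to the augmented filtration of $(W^j)_j$.
\end{definition}

These are the solutions of \cite[Definition 2.4]{BGM} that satisfy \eqref{eq:class}. Indeed, by lower semicontinuity, the bound on $\|\zeta_t\|_{L^1\cap L^p}$ holds a.s.\ for all $t$. In particular the paths are weakly continuous in $L^2$.

\subsection{The energy balance}

\begin{proposition}\label{prop:balance}
Let $\zeta,\zeta'$ solve the linear problems $(\eta,\theta_0,f)$ and $(\eta',\theta_0',f')$ on the same stochastic basis. Put $\xi=\zeta-\zeta'$ and $g=f-f'$. For every $\lambda\ge0$ and every stopping time $\tau\le T$,
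\begin{multline}\label{eq:balance}
 \E\big[e^{-\lambda\tau}\|\xi_\tau\|^2_{\dot H^{-s}}\big]
 +\E\int_0^\tau e^{-\lambda t}\int(\lambda w-F)|\hat\xi_t|^2\dd n\dd t\\
 =\|\xi_0\|^2_{\dot H^{-s}}+2\,\E\int_0^\tau e^{-\lambda t}\Big[B(\eta_t,\xi_t,\xi_t)+B(\eta_t-\eta_t',\zeta'_t,\xi_t)+\langle g_t,\xi_t\rangle_{\dot H^{-s}}\Big]\dd t.
\end{multline}
\end{proposition}

\begin{proof}
We subtract the two equations. The difference of the transport fluxes is
\[
 V:=\zeta K\eta-\zeta'K\eta'=\xi K\eta+\zeta'K(\eta-\eta').
\]
By \eqref{eq:embedding} and \eqref{eq:sobolev}, $V$ is bounded, uniformly in $(\omega,t)$, in $L^1$ and in $L^{1/(1-\alpha)}\hookrightarrow\dot H^{2\alpha-1}$. Minkowski's inequality gives $\sum_j|\langle\sigma_j\xi,\nabla\varphi\rangle|^2\le2c_0\|\xi\nabla\varphi\|_{L^1}^2$. Since $\xi$, $V$ and $g$ are integrable in $x$, a cutoff and dominated convergence allow us to test with $\varphi=(2\pi)^{-1}e^{-in\cdot x}$. For each $n$ we obtain
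\[
 \dd\hat\xi(n)=\big[\hat g(n)-in\cdot\hat V(n)-c_0|n|^2\hat\xi(n)\big]\dd t-i\sum_jn\cdot\widehat{\sigma_j\xi}(n)\dd W^j.
\]
By \eqref{eq:Q},
\[
 \sum_j|n\cdot\widehat{\sigma_j\xi}(n)|^2
 =\frac1{(2\pi)^2}\iint n\cdot Q(x-y)n\;e^{-in\cdot(x-y)}\xi(x)\xi(y)\dd x\dd y
 =\int J(n,k)|\hat\xi(k)|^2\dd k.
\]
Recalling that $2c_0|n|^2=\int J(n,k)\dd k$, we deduce from It\^o's formula that
\[
 \dd|\hat\xi(n)|^2=\Big[\int J(n,k)\big(|\hat\xi(k)|^2-|\hat\xi(n)|^2\big)\dd k
 +2\re\Big(\overline{\hat\xi(n)}\,\big(\hat g(n)-in\cdot\hat V(n)\big)\Big)\Big]\dd t+\dd Z(n).
\]
Here $Z(n)$ is a true martingale, because $\hat\xi$ is bounded.

Now write the equation for $e^{-\lambda t}|\hat\xi_t(n)|^2$, stop at $\tau$ and take expectations. Then integrate in $n$ against $w_\eps:=(w-\eps)_+$. This weight is integrable and compactly supported, so Fubini's theorem applies to each term. By the symmetry of $J$,
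\begin{multline*}
 \iint w_\eps(n)J(n,k)\big(|\hat\xi(k)|^2-|\hat\xi(n)|^2\big)\dd k\dd n\\
 =\int|\hat\xi(n)|^2\int J(n,k)\big(w_\eps(k)-w_\eps(n)\big)\dd k\dd n.
\end{multline*}
Let $\eps\to0$. We have $|w_\eps(k)-w_\eps(n)|\le|w(k)-w(n)|$, and $\xi$ is bounded in $\dot H^{-\gamma}$. By \eqref{eq:absolute} and dominated convergence, this term converges to $\int F|\hat\xi|^2\dd n$, also after integration in $(\omega,t)$. The other terms converge because $w_\eps\uparrow w$ and
\[
 \int w|\hat g||\hat\xi|\dd n\le\|g\|_{\dot H^{-s}}\|\xi\|_{\dot H^{-s}},\qquad
 \int w|n||\hat V||\hat\xi|\dd n\le\|V\|_{\dot H^{2\alpha-1}}\|\xi\|_{\dot H^{-2\gamma}},
\]
where all norms of $\xi$ are bounded by \eqref{eq:embedding}. By Parseval's identity, the limit of the term containing $V$ is $2\langle V,\nabla\Lambda^{\beta-2}\xi\rangle=2B(\eta,\xi,\xi)+2B(\eta-\eta',\zeta',\xi)$.
\end{proof}

\section{Strong existence}\label{sec:existence}

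Fix data $(\theta_0,f)$ and put $M:=\|\theta_0\|_{L^1\cap L^p}+\int_0^T\|f_t\|_{L^1\cap L^p}\dd t$. This section proves the following.

\begin{theorem}\label{thm:existence}
On every stochastic basis, \eqref{eq:gSQG} has a solution which a.s.\ stays in the deterministic set $\cC$ of Lemma \ref{lem:set}. In particular $\sup_{t\le T}\|\theta_t\|_{L^1\cap L^p}\le M$ a.s.
\end{theorem}

We first construct $\cC$, then solve the linear problem in $\cC$, and finally show that this defines a contraction.

\subsection{An invariant convex set}

\begin{lemma}\label{lem:set}
There are a set $\cC\subset\{h:\|h\|_{L^1\cap L^p}\le M\}$ and a constant $L>0$ with the following properties.
\begin{enumerate}
 \item[i)] $\cC$ is convex and weakly compact in $L^2$.
 \item[ii)] If $(X_t)_{t\le T}$ is a continuous family of volume preserving diffeomorphisms of $\R^2$, then
 \[
  \Big(\theta_0+\int_0^tf_r\circ X_r\dd r\Big)\circ X_t^{-1}\in\cC\qquad\text{for all }t\le T.
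 \]
 \item[iii)] Set $\|\xi\|_Y^2:=\|\xi\|^2_{\dot H^{-\gamma}}+L\|\xi\|^2_{\dot H^{-s}}$. For $h\in\cC$ and $\eta,\xi\in L^1\cap L^2$,
 \[
  |B(h,\eta,\xi)|+|B(\eta,h,\xi)|\le\frac\kappa8\|\eta\|_Y\|\xi\|_Y.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tilde\alpha\in(\alpha,1/2)$, and let $\tilde\gamma\in(\gamma,s)$ and $\tilde q>q$ be the corresponding exponents \eqref{eq:exponents}. Let $C_1$ be a constant for which Lemma \ref{lem:trilinear} holds with both $\alpha$ and $\tilde\alpha$. For $R>0$ and $h\in L^q$, consider Peetre's $K$-functional
\[
 N_R(h):=\inf\big\{\|h_1\|_{L^q}+R^{-1}\|h_2\|_{L^{\tilde q}}:\ h=h_1+h_2\big\}.
\]
It is a norm with $N_R\le\|\cdot\|_{L^q}$, and it is invariant under volume preserving diffeomorphisms. Taking $h_2=h\mathbf 1_{\{|h|\le b\}}$ with $b$ large shows that $N_R(h)\to0$ as $R\to\infty$. By dominated convergence we can fix $R$ such that $N_R(\theta_0)+\int_0^TN_R(f_t)\dd t\le\kappa/(8C_1)$. Define
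\[
 \cC:=\Big\{h\in L^1\cap L^p:\ \|h\|_{L^1\cap L^p}\le M,\ \ N_R(h)\le\frac{\kappa}{8C_1}\Big\}.
\]

i) The set $\cC$ is convex and bounded in $L^2$, so it suffices to show that it is closed. The first constraint passes to $L^2$ limits by Fatou's lemma. So does the second: a sequence in $\cC$ which converges in $L^2$ converges weakly in $L^q$, and $N_R$ is convex and continuous on $L^q$.

ii) This follows from the triangle inequality and the invariance of the two norms.

iii) Since $\gamma<\tilde\gamma<s$, we can choose $L$ with $R|n|^{-2\tilde\gamma}\le|n|^{-2\gamma}+L|n|^{-2s}$ for all $n\neq0$. Then $R\|\xi\|^2_{\dot H^{-\tilde\gamma}}\le\|\xi\|_Y^2$. Write $h=h_1+h_2$, and apply Lemma \ref{lem:trilinear} with $\alpha$ to $h_1$ and with $\tilde\alpha$ to $h_2$. Taking the infimum over decompositions bounds the left-hand side by $C_1N_R(h)\|\eta\|_Y\|\xi\|_Y$.
\end{proof}

Let $\cH$ be the Hilbert space of progressively measurable processes in $L^2(\Omega\times[0,T];L^2)$, and put
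\[
 \cK:=\{\zeta\in\cH:\ \zeta_t(\omega)\in\cC\text{ for a.e. }(\omega,t)\}\subset\cA.
\]
By i), $\cK$ is convex, bounded and closed in $\cH$, hence weakly compact. It contains $0$.

Set $\lambda:=C_0+\kappa L$. By \eqref{eq:coercive}, $\int(\lambda w-F)|\hat\xi|^2\dd n\ge\kappa\|\xi\|_Y^2$. If $\eta\in\cK$, then iii) gives $2|B(\eta,\xi,\xi)|\le\frac\kappa4\|\xi\|_Y^2$. Thus, in the setting of Proposition \ref{prop:balance} and \emph{for $\eta\in\cK$}, we obtain the key inequality
\begin{multline}\label{eq:key}
 \E\big[e^{-\lambda\tau}\|\xi_\tau\|^2_{\dot H^{-s}}\big]+\frac{3\kappa}4\,\E\int_0^\tau e^{-\lambda t}\|\xi_t\|_Y^2\dd t\\
 \le\|\xi_0\|^2_{\dot H^{-s}}+2\,\E\int_0^\tau e^{-\lambda t}\Big[B(\eta_t-\eta_t',\zeta'_t,\xi_t)+\langle g_t,\xi_t\rangle_{\dot H^{-s}}\Big]\dd t.
\end{multline}

\subsection{Regular approximations and the linear problem}

\begin{lemma}\label{lem:linear}
For every $\eta\in\cK$, the linear problem $(\eta,\theta_0,f)$ has a solution which a.s.\ stays in $\cC$.
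\end{lemma}

\begin{proof}
Let $\rho_\eps$ be standard radial mollifiers, and put $b=K\eta$, $b^\eps=\rho_\eps*b$ and $\sigma_j^\eps=\rho_\eps*\sigma_j$. Since $b$ is bounded in $L^2$ uniformly in $(\omega,t)$, all spatial derivatives of $b^\eps$ are bounded, and $b^\eps\to b$ in $\cH$. The fields $\sigma^\eps_j$ have the smooth covariance $\rho_\eps*\rho_\eps*Q$. By isotropy its value at $0$ is $2c_\eps I$, and $c_\eps\to c_0$. Jensen's inequality gives
\begin{equation}\label{eq:noiseapprox}
 \sup_x\sum_j|\sigma_j^\eps(x)-\sigma_j(x)|^2\le2\int\rho_\eps(y)\trace\big(Q(0)-Q(y)\big)\dd y\longrightarrow0.
\end{equation}

By (A3), the SDE $\dd X=b^\eps_t(X)\dd t+\sum_j\sigma^\eps_j(X)\circ\dd W^j$ generates a volume preserving flow $X_t$. Define
\[
 A_t:=\theta_0+\int_0^tf_r\circ X_r\dd r,\qquad \zeta^\eps_t:=A_t\circ X_t^{-1}.
\]
Then $\zeta^\eps\in\cK$ by Lemma \ref{lem:set}-ii), and $\langle\zeta^\eps_t,\varphi\rangle=\int A_t(x)\varphi(X_t(x))\dd x$. Since the $\sigma_j^\eps$ are divergence free and $\sum_j\sigma^\eps_j\otimes\sigma^\eps_j=2c_\eps I$, It\^o's formula reads
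\[
 \dd\varphi(X)=(b^\eps\cdot\nabla\varphi+c_\eps\Delta\varphi)(X)\dd t+\sum_j(\sigma_j^\eps\cdot\nabla\varphi)(X)\dd W^j.
\]
Apply the product rule to $A_t\,\varphi(X_t)$ and integrate in $x$. The stochastic Fubini theorem applies because $\int\sup_t|A_t|\dd x\le M$. We find that $\zeta^\eps$ satisfies \eqref{eq:weak} with $(b^\eps,c_\eps,\sigma_j^\eps)$ in place of $(b,c_0,\sigma_j)$.

For $\varphi\in C_c^\infty$, let $D_\varphi(\zeta)$ be the difference between the two sides of \eqref{eq:weak}. We have
\[
 |\langle\zeta b,\nabla\varphi\rangle|\le\|\zeta\|_{L^2}\|b\|_{L^2}\|\nabla\varphi\|_{L^\infty},\qquad
 \sum_j\langle\sigma_j\zeta,\nabla\varphi\rangle^2\le\|\zeta\|_{L^2}^2\|\nabla\varphi\|_{L^2}^2\sup_x\sum_j|\sigma_j(x)|^2.
\]
With It\^o's isometry, these bounds show that the affine map $D_\varphi:\cH\to L^2(\Omega\times[0,T])$ is continuous, hence weakly continuous. Applied to $b^\eps-b$ and $\sigma^\eps_j-\sigma_j$, and combined with \eqref{eq:noiseapprox}, they also show that $D_\varphi(\zeta^\eps)\to0$. So any weak limit point $\zeta\in\cK$ of $\zeta^\eps$ satisfies \eqref{eq:weak} for a.e.\ $(\omega,t)$.

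It remains to choose a version. Take a countable family of test functions that is dense in $L^2$. For each of them, the right-hand side of \eqref{eq:weak} is continuous and adapted. Since $\cC$ is weakly compact, a.s.\ for \emph{every} $t$ these right-hand sides are the pairings of a unique element of $\cC$. This defines an adapted version of $\zeta$ which is weakly continuous in $L^2$. For this version and any $\varphi\in C_c^\infty$, both sides of \eqref{eq:weak} are continuous in $t$, so they agree for all $t$.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Equip $\cK$ with the distance given by the norm
\[
 \|\xi\|_*^2:=\E\int_0^Te^{-\lambda t}\|\xi_t\|_Y^2\dd t,
\]
which is finite on $\cA$ by \eqref{eq:embedding}. Then $\cK$ is complete. Indeed, a Cauchy sequence converges in $L^2(\Omega\times[0,T];\dot H^{-\gamma}\cap\dot H^{-s})$, and its limit lies in $\cK$ because $\cK$ is weakly compact in $\cH$.

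For $\eta\in\cK$, let $\Gamma(\eta)\in\cK$ be a solution given by Lemma \ref{lem:linear}. Take $\eta,\eta'\in\cK$ and apply \eqref{eq:key} to $\zeta=\Gamma(\eta)$ and $\zeta'=\Gamma(\eta')$, with $\tau=T$. Here $\xi_0=0$ and $g=0$. Since $\zeta'\in\cK$, Lemma \ref{lem:set}-iii) gives
\[
 \frac{3\kappa}4\|\xi\|_*^2\le\frac\kappa4\|\eta-\eta'\|_*\|\xi\|_*,
 \qquad\text{so that}\qquad
 \|\Gamma(\eta)-\Gamma(\eta')\|_*\le\frac13\|\eta-\eta'\|_*.
\]
By Banach's theorem $\Gamma$ has a fixed point. Its weakly continuous version solves \eqref{eq:gSQG} and stays in $\cC$.
\end{proof}

\section{Uniqueness and stability}\label{sec:uniqueness}

We keep the data $(\theta_0,f)$ and the associated $\cC$ and $\lambda$, which do not depend on the stochastic basis. In the next statement only the first solution has to take values in $\cC$.

\begin{theorem}\label{thm:stability}
Let $\theta\in\cK$ solve \eqref{eq:gSQG} with data $(\theta_0,f)$. Let $\theta'\in\cA$ be any solution on the same stochastic basis, with data $(\theta_0',f')$. Set
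\[
 d:=2e^{\lambda T}\Big(\|\theta_0-\theta_0'\|_{\dot H^{-s}}+\int_0^T\|f_t-f'_t\|_{\dot H^{-s}}\dd t\Big).
\]
Then, for every stopping time $\tau\le T$ and every $\eps>0$,
\[
 \E\|\theta_\tau-\theta'_\tau\|^2_{\dot H^{-s}}\le d^2,\qquad
 \P\Big(\sup_{t\le T}\|\theta_t-\theta'_t\|_{\dot H^{-s}}>\eps\Big)\le\frac{d^2}{\eps^2}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:key} with $\eta=\zeta=\theta$ and $\eta'=\zeta'=\theta'$. The trilinear term is $B(\xi,\theta',\xi)$, which vanishes by \eqref{eq:cancellation}. Let $S^2$ be the supremum of $\E\|\xi_\tau\|^2_{\dot H^{-s}}$ over all stopping times $\tau\le T$. It is finite by \eqref{eq:embedding}, and \eqref{eq:key} gives
\[
 S^2\le e^{\lambda T}\Big(\|\xi_0\|^2_{\dot H^{-s}}+2S\int_0^T\|g_t\|_{\dot H^{-s}}\dd t\Big).
\]
Hence $S\le d$, which is the first bound.

Given a finite set $E\subset[0,T]$, let $\tau$ be the first $t\in E$ with $\|\xi_t\|_{\dot H^{-s}}>\eps$, and $\tau=T$ if there is none. Chebyshev's inequality gives $\P(\max_{t\in E}\|\xi_t\|_{\dot H^{-s}}>\eps)\le d^2/\eps^2$. Now let $E$ increase to a dense set. The maxima increase to the supremum over $[0,T]$, because $\xi$ is weakly continuous and the norm is weakly lower semicontinuous.
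\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T$. Apply Theorem \ref{thm:existence} on the Wiener space $C([0,T])^\N$ with its augmented canonical filtration, and call the solution $\Theta$. Identity \eqref{eq:weak} depends only on the joint law of the solution and the Brownian motions. Therefore, on any stochastic basis, $\theta:=\Theta((W^j)_j)$ is a strong solution with values in $\cC$.

By Theorem \ref{thm:stability} with $d=0$, every solution in $\cA$ with the same data is indistinguishable from $\theta$. This proves pathwise uniqueness. It also proves uniqueness in law, since every solution is the same function $\Theta$ of its Brownian motions. By uniqueness, the solutions for different $T$ are consistent, so they define a global solution satisfying \eqref{eq:class}.

Finally, let $(\theta_0^\ell,f^\ell)$ be as in the statement and put $\xi^\ell=\theta-\theta^\ell$. By \eqref{eq:embedding} and Theorem \ref{thm:stability}, $\sup_{t\le T}\|\xi^\ell_t\|_{\dot H^{-s}}\to0$ in probability. By Theorem \ref{thm:existence}, applied to each pair of data, $\sup_{t\le T}\|\xi^\ell_t\|_{L^1\cap L^p}$ is a.s.\ bounded by a constant independent of $\ell$. For $0<\delta<1/2<s$ we have
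\[
 \|\xi^\ell_t\|_{\dot H^{-\delta}}\le\|\xi^\ell_t\|_{\dot H^{-s}}^{\delta/s}\,\|\xi^\ell_t\|_{L^2}^{1-\delta/s}.
\]
Hence $\sup_{t\le T}\|\xi^\ell_t\|_{\dot H^{-\delta}}$ is uniformly bounded and tends to $0$ in probability. Bounded convergence gives \eqref{eq:convergence}.
\end{proof}

\appendix
\section{Some classical results}\label{app}

\noindent\textbf{(A1) Sobolev's inequality} \cite[Chapters II and V]{Stein}.
Let $0<a<2$ and $1<r_1<r_2<\infty$, with $1/r_2=1/r_1-a/2$. Then $\Lambda^{-a}$ and $\nabla\Lambda^{-1-a}$ are bounded from $L^{r_1}(\R^2)$ to $L^{r_2}(\R^2)$. In particular, for $0<a<1$,
\[
 \dot H^a\hookrightarrow L^{2/(1-a)},\qquad L^{2/(1+a)}\hookrightarrow\dot H^{-a}.
\]

\medskip
\noindent\textbf{(A2) The fractional Leibniz rule} \cite[Theorem 1]{GO}.
Let $a>0$ and $r_1,\dots,r_4\in(2,\infty)$, with $1/r_1+1/r_2=1/r_3+1/r_4=1/2$. For Schwartz functions $u,v$,
\[
 \|\Lambda^a(uv)\|_{L^2}\lesssim\|\Lambda^au\|_{L^{r_1}}\|v\|_{L^{r_2}}+\|u\|_{L^{r_3}}\|\Lambda^av\|_{L^{r_4}}.
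\]

\medskip
\noindent\textbf{(A3) Smooth stochastic flows} \cite[Sections 4.3 and 4.6]{Kunita}.
Let $b$ be a progressively measurable vector field and let $v_j$ be smooth deterministic vector fields. Assume that $b$ and $\sum_jv_j(x)\otimes v_j(y)$ are bounded together with their spatial derivatives of every order, uniformly in $(\omega,t)$. Then the equation
\[
 \dd X_t=b_t(X_t)\dd t+\sum_jv_j(X_t)\circ\dd W^j_t,\qquad X_0=x,
\]
generates a continuous adapted flow of diffeomorphisms of $\R^2$. If $b$ and the $v_j$ are divergence free, then by Liouville's formula a.s.\ every $X_t$ preserves Lebesgue measure.

\begin{thebibliography}{99}

\bibitem{BG} M. Bagnara and L. Galeati, \emph{Refined uniqueness results for 2D Euler and gSQG with rough Kraichnan noise}, arXiv:2601.05982.

\bibitem{BGM} M. Bagnara, L. Galeati and M. Maurelli, \emph{Regularization by rough Kraichnan noise for the generalised SQG equations}, arXiv:2405.12181.

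\bibitem{CFMS} \'A. Castro, D. Faraco, F. Mengual and M. Solera, \emph{Unstable vortices, sharp non-uniqueness with forcing, and global smooth solutions for the SQG equation}, preprint, 2025.

\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo and J. Wu, \emph{Generalized surface quasi-geostrophic equations with singular velocities}, Comm. Pure Appl. Math. 65 (2012), 1037--1066.

\bibitem{CM} M. Coghi and M. Maurelli, \emph{Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity}, Nonlinearity 39 (2026); arXiv:2308.03216.

\bibitem{DGP} T. D. Drivas, L. Galeati and U. Pappalettera, \emph{Anomalous dissipation and regularization in isotropic Gaussian turbulence}, arXiv:2509.10211.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

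\bibitem{GGM} L. Galeati, F. Grotto and M. Maurelli, \emph{Anomalous regularization in Kraichnan's passive scalar model}, arXiv:2407.16668.

\bibitem{GLP} L. Galeati, E. Luongo and U. Pappalettera, \emph{Anomalous properties of 2D active scalars perturbed by rough transport noise}, arXiv:2609.25897.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

\bibitem{JL} S. Jiao and D. Luo, \emph{Well-posedness of stochastic mSQG equations with Kraichnan noise and $L^p$ data}, arXiv:2405.01045.

\bibitem{Kraichnan} R. H. Kraichnan, \emph{Small-scale structure of a scalar field convected by turbulence}, Phys. Fluids 11 (1968), 945--953.

\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LT} D. Luo and B. Tang, \emph{Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus}, arXiv:2611.12003.

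\bibitem{Rowan} K. Rowan, \emph{The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization}, arXiv:2512.02853.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{ZLF} V. E. Zakharov, V. S. L'vov and G. Falkovich, \emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}, Springer, 1992.

\end{thebibliography}

\end{document}
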